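\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\shm}{\underline{\rm SHM}}
\newcommand{\shi}{\underline{\rm SHI}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Measuring the Floer polytopes of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two lower bounds on the size of the polytopes that arise in Floer theory. First, for a horizontally prime taut balanced sutured manifold $(M,\ga)$ with $H_2(M)=0$, the sutured Thurston norm is at most $1+\frac12|\chi(R_+(\ga))|$ times the breadth of the monopole, instanton, or Heegaard Floer polytope. This addresses a question of Ghosh and Li for boundaries of arbitrary genus and is a converse to an inequality of Friedl, Juh\'asz, and Rasmussen. In Heegaard Floer theory, the constant is attained for every even value of $|\chi(R_+(\ga))|$. Second, the Floer polytope of a closed hyperbolic $3$-manifold $Y$, which is its dual Thurston ball, has at least $\exp(c\,b_1(Y)^2/\vol(Y))$ vertices, where $c>0$ is universal. The same bound follows for the rank of Heegaard Floer homology and for the number of Euler classes of taut foliations.
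\end{abstract}

\section{Introduction}
The Thurston norm \cite{Thurston} records the least complexity of the surfaces in each homology class of a $3$-manifold. Gabai \cite{Gabai} developed sutured manifolds to certify that a surface has least complexity, and Scharlemann \cite{Scharlemann} adapted the norm to the sutured setting. Floer homologies of balanced sutured manifolds were later constructed by Juh\'asz \cite{Juhasz06} in Heegaard Floer theory and by Kronheimer and Mrowka \cite{KM10} in monopole and instanton theories.

Each of these groups splits along first homology classes, and the convex hull of the classes that occur is a polytope. This is due to Juh\'asz \cite{Juhasz10} for $SFH$ and to Ghosh and Li \cite{GL} for $\shm$ and $\shi$. The main structural result about the polytopes is the following.

\begin{thm}[Juh\'asz \cite{Juhasz10}, Ghosh and Li \cite{GL}]\label{thm: dimension}
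Suppose $(M,\ga)$ is a taut balanced sutured manifold that is reduced and horizontally prime, has no essential product disks, and has $H_2(M)=0$. Then, the three polytopes have dimension $b_1(M)$. Hence, each Floer homology has rank at least $b_1(M)+1$.
\end{thm}

The bound on the depth of a sutured manifold by its Floer rank comes from this theorem. However, the theorem only says that the breadth of the polytope in each direction is positive, and it only produces linearly many vertices. Two questions remain. The first is a form of \cite[Question 1.9]{GL}.

\begin{quest}\label{quest: breadth}
When $\partial M$ has higher genus, what does the breadth of the polytope say about the Thurston norm?
\end{quest}

\begin{quest}\label{quest: vertices}
What forces a Floer polytope to have many more vertices than its dimension requires?
\end{quest}

Write $z(\al)$ for the breadth in the direction $\al\in H_2(M,\partial M)$ and $x^s(\al)$ for the sutured Thurston norm. Friedl, Juh\'asz, and Rasmussen \cite[Section 7]{FJR} proved that $z\leq x^s$ for $SFH$, with equality when $M$ is irreducible with toroidal boundary. They also observed, using an example of Cantwell and Conlon \cite{CC}, that equality fails in higher genus. In gauge theory, the toroidal case is \cite[Theorem 1.18]{GL}. Thus, in higher genus, a wide polytope was known to obstruct simple surfaces. Our first result says that a narrow polytope produces them.

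\begin{thm}\label{thm: breadth}
Suppose $(M,\ga)$ is a connected taut balanced sutured manifold that is horizontally prime and has $H_2(M)=0$. Suppose further that $z$ is the breadth of $\shm(M,\ga)$, $\shi(M,\ga)$, or $SFH(M,\ga)$. Then, for any $\al\in H_2(M,\partial M)$,
$$x^s(\al)\leq\Big(1+\frac12|\chi(R_+(\ga))|\Big)\,z(\al).$$
\end{thm}

The dependence on $\chi(R_+(\ga))$ is necessary, and the constant is optimal.

\begin{thm}\label{thm: sharp}
For any even $w\geq0$, there are a sutured handlebody $(M,\ga)$ satisfying the hypothesis of Theorem \ref{thm: breadth} and a class $\al$ so that, for $SFH$,
$$|\chi(R_+(\ga))|=w,\qquad z(\al)=1,\qquad x^s(\al)=1+\frac w2.$$
\end{thm}

For Question \ref{quest: vertices}, we turn to closed manifolds. The convex hull of the first Chern classes that support the monopole Floer homology of an irreducible $Y$ is the dual Thurston ball \cite[Section 41]{KM07}. Its vertices correspond to the top-dimensional faces of the Thurston ball. Dunfield and Ramakrishnan \cite{DR}, Long and Reid \cite{LR}, and Agol \cite{Agol} constructed particular covers with many fibred faces. The next theorem counts all faces, and it applies to every closed hyperbolic manifold.

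\begin{thm}\label{thm: vertices}
There is a constant $c>0$ with the following property. Suppose $Y$ is a closed connected oriented hyperbolic $3$-manifold with $b_1(Y)>0$, and $N(Y)$ is the number of vertices of its dual Thurston ball. Then,
$$N(Y)\geq\exp\Big(c\,\frac{b_1(Y)^2}{\vol(Y)}\Big).$$
\end{thm}

\begin{cor}\label{cor: rank}
Suppose $Y$ is as in Theorem \ref{thm: vertices}. Then, each of the following numbers is at least $\exp(c\,b_1(Y)^2/\vol(Y))$.

(1) The number of non-torsion spin${}^c$ structures with non-zero monopole Floer homology.

(2) The rank of $\widehat{HF}(Y)$ in non-torsion spin${}^c$ structures.

(3) The number of Euler classes of co-oriented taut foliations on $Y$.
\end{cor}

\begin{rem}
The constant $c$ does not depend on the injectivity radius. The bound is exponential in $b_1$ on any family with $b_1/\vol$ bounded away from zero. It can also be read as a volume estimate,
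$$\vol(Y)\geq c\,\frac{b_1(Y)^2}{\log N(Y)}.$$
For instance, realizing a cube of dimension $b$ as a Thurston ball requires volume at least $c\,b^2/\log(2b)$, whereas $b_1$ alone only gives a linear bound.
\end{rem}

\begin{rem}
These theorems fall short of the strongest sequel one could want to the depth bound of \cite{Juhasz10,GL}, namely a bound on the Heegaard genus in terms of the Floer rank. That problem is not settled here. Theorem \ref{thm: breadth} controls the first surface of a hierarchy, but the polytope of $(M,\ga)$ need not see the later ones.
\end{rem}

The proof of Theorem \ref{thm: breadth} starts from an idea in Juh\'asz's proof of Theorem \ref{thm: dimension}, which is to sum decomposing surfaces for $\al$ and $-\al$ and to sort the result into layers. The new step is to recover a small representative of $\al$ from the layers that are not parallel to the boundary. The proof of Theorem \ref{thm: vertices} combines a norm comparison of Brock and Dunfield \cite{BD}, which builds on work of Bergeron, \c Seng\"un, and Venkatesh \cite{BSV}, with the method of Figiel, Lindenstrauss, and Milman \cite{FLM} for counting faces. We do not use the recent comparisons between instanton and Heegaard Floer homologies, such as \cite{BLSY}.

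{\bf Organization.} Section \ref{sec: preliminaries} collects definitions and the results that we quote. In Section \ref{sec: breadth}, we prove Theorem \ref{thm: breadth}, and, in Section \ref{sec: examples}, we present the examples for Theorem \ref{thm: sharp}. Section \ref{sec: vertices}, which is independent of the previous two, contains the proofs of Theorem \ref{thm: vertices} and Corollary \ref{cor: rank}.

\section{Preliminaries}\label{sec: preliminaries}
\subsection{Balanced sutured manifolds and their norms}
We follow the conventions of \cite[Section 2]{GL}. The suture $\ga$ is an oriented $1$-manifold with annular neighborhood $A(\ga)\subset\partial M$, and the rest of $\partial M$ is $R(\ga)=R_+(\ga)\cup R_-(\ga)$. The positive normal points out of $M$ along $R_+(\ga)$ and into $M$ along $R_-(\ga)$. We call $(M,\ga)$ {\it taut} if $M$ is irreducible and $R_\pm(\ga)$ are incompressible and norm-minimizing in $H_2(M,A(\ga))$.

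\begin{defn}
A properly embedded oriented surface $L\subset M$ is {\it horizontal} if it is incompressible, it has no closed components, $\partial L$ is a parallel copy of $\ga$ in $A(\ga)$, $[L]=[R_+(\ga)]\in H_2(M,A(\ga))$, and $\chi(L)=\chi(R_+(\ga))$. We call $(M,\ga)$ {\it horizontally prime} if each horizontal surface is parallel to $R_+(\ga)$ or to $R_-(\ga)$.
\end{defn}

\begin{defn}[Scharlemann \cite{Scharlemann}, normalized as in \cite{CC,FJR}]
For a properly embedded oriented surface $F$ transverse to $\ga$, with components $F_i$, let
$$x^s(F)=\sum_i\max\Big\{0,\ \frac12|F_i\cap\ga|-\chi(F_i)\Big\}.$$
The {\it sutured Thurston norm} $x^s(\al)$ is the minimum of $x^s(F)$ over all $F$ representing $\al\in H_2(M,\partial M)$.
\end{defn}

It is convenient to have an additive version. For a compact surface with corners, let
$$\ep(F)=\frac14\,\#\{\text{corners of }F\}-\chi(F).$$
This number does not change when we cut along a circle. Nor does it change when we cut along a properly embedded arc, which raises $\chi$ by one and creates four corners.

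A properly embedded $F\subset M$ is given corners at the points of $F\cap\partial A(\ga)$. After an isotopy, each essential arc of $F\cap A(\ga)$ meets $\ga$ once, and the other components of $F\cap A(\ga)$ miss $\ga$. Hence,
\begin{equation}\label{eq: norm and index}
x^s([F])\leq\ep(F)\quad\text{if every component of }F\text{ has }\ep\geq0.
\end{equation}

\subsection{Polytopes and breadth}
The {\it support} of $\shm(M,\ga)$ or $\shi(M,\ga)$ is the finite subset of $H^2(M,\partial M;\real)$ given by \cite[Definition 5.4]{GL}. The support of $SFH(M,\ga)$ is the set of relative spin${}^c$ structures with non-zero homology. In each case, the difference of two points of the support can be evaluated on $H_2(M,\partial M)$.

\begin{defn}
The {\it breadth} in the direction $\al$ is
$$z(\al)=\max\{\langle\rho-\rho',\al\rangle~|~\rho,\rho'\text{ are in the support}\}.$$
\end{defn}

\begin{defn}\label{defn: pair}
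An {\it opposite pair} for $\al$ consists of properly embedded oriented surfaces $S$ and $S'$, without spherical components, and an integer $K\geq0$ so that the following is true.

(1) $[S]=-[S']=\al\in H_2(M,\partial M)$.

(2) Each of $S$ and $S'$ meets each component of $A(\ga)$ either in coherently oriented essential arcs or in a possibly empty set of circles that are parallel to $\ga$ and oriented like $\ga$.

(3) $\partial S'\cap R(\ga)=-\partial S\cap R(\ga)$, and no closed component of this $1$-manifold bounds a disk in $R(\ga)$.

(4) The cycle $\partial S+\partial S'$, which lies in $A(\ga)$ by (3), represents $K[\ga]\in H_1(A(\ga))$.

The {\it excess} of the pair is $\ep(S)+\ep(S')+K\chi(R_+(\ga))$.
\end{defn}

The following lemma is the only input from Floer theory in Section \ref{sec: breadth}.

\begin{lem}[Juh\'asz \cite{Juhasz10}, Ghosh and Li \cite{GL}]\label{lem: pair}
Suppose $(M,\ga)$ is a connected taut balanced sutured manifold with $H_2(M)=0$, and $\al\neq0$. Then, for each of the three theories, there is an opposite pair for $\al$ whose excess is at most $2z(\al)$.
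\end{lem}

\begin{proof}
This is established in the course of proving \cite[Theorem 6.1]{Juhasz10} and \cite[Proposition 5.8]{GL}, and we explain how to read it off. The further hypotheses of those results serve to show that the excess is positive, which we do not need. The proof in \cite{GL} begins by constructing an opposite pair, with $K=2k$, so that the decompositions along $S$ and $S'$ are both taut. Call its excess $e$.

For $\shm$, that proof goes on to build a closure $(Y,R)$, closed surfaces $\bar S$ and $\bar S'$ with $[\bar S]+[\bar S']=K[R]$, and supporting spin${}^c$ structures $\mathfrak s$ and $\mathfrak s'$ with
$$c_1(\mathfrak s)[\bar S]\geq-\chi(\bar S)-2d,\qquad c_1(\mathfrak s')[\bar S']=-\chi(\bar S').$$
Here, $\bar S$ induces the grading associated to $\al$, and $d$ is the number written $(s-t)+m$ there. The Euler characteristics computed at the end of that proof give $K\chi(R)-\chi(\bar S)-\chi(\bar S')-2d=e$. Since $c_1(\mathfrak s')[R]=-\chi(R)$, we obtain
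$$2z(\al)\geq c_1(\mathfrak s)[\bar S]-c_1(\mathfrak s')[\bar S]\geq e.$$
For $\shi$, eigenvalue functions take the place of first Chern classes.

For $SFH$, note $\partial M$ is connected, so $(M,\ga)$ is strongly balanced. In the notation of \cite{Juhasz08}, the decomposition theorem gives $\mathfrak s$ and $\mathfrak s'$ in the support with
$$\langle c_1(\mathfrak s,t),[S]\rangle=\chi(S)+I(S)-r(S,t),\qquad \langle c_1(\mathfrak s',t),[S']\rangle=\chi(S')+I(S')-r(S',t).$$
As recorded in the proof of \cite[Lemma 5.9]{GL}, $I(S)=I(S')=-\frac12|S\cap\ga|$ and $r(S,t)+r(S',t)=K\chi(R_+(\ga))$. Adding the two equations gives $2\langle\mathfrak s'-\mathfrak s,\al\rangle=e$.
\end{proof}

\subsection{Hyperbolic manifolds and convex bodies}
For a closed hyperbolic $3$-manifold $Y$, we regard the Thurston norm $x$ as a norm on $H^1(Y;\real)$. Let $\|\al\|_{L^1}$ be the infimum of $\int_Y|\omega|$ over the smooth closed $1$-forms $\omega$ representing $\al$.

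\begin{thm}[Brock and Dunfield {\cite[Section 3]{BD}}]\label{thm: BD}
Suppose $Y$ is a closed oriented hyperbolic $3$-manifold. Then, for any $\al\in H^1(Y;\real)$,
$$\pi\, x(\al)\leq\|\al\|_{L^1}\leq2\pi\, x(\al).$$
\end{thm}

\begin{thm}[Vaaler \cite{Vaaler}]\label{thm: Vaaler}
Suppose $H\subset\real^E$ is a linear subspace of dimension $b$. Then, $H\cap[-1,1]^E$ has $b$-dimensional volume at least $2^b$.
\end{thm}

\begin{thm}[Urysohn, see \cite{Pisier}]\label{thm: Urysohn}
Suppose $Q\subset\real^b$ is a convex body, and $v_b$ is the volume of the Euclidean unit ball. Then, the average of $\max_{q\in Q}\langle q,\theta\rangle$ over all unit vectors $\theta$ is at least $(\vol(Q)/v_b)^{1/b}$.
\end{thm}

\section{Breadth and the sutured Thurston norm}\label{sec: breadth}
In this section, $(M,\ga)$ is as in Theorem \ref{thm: breadth} and $\al\neq0$. In particular, $M$ is not a ball. It follows that no component of $\ga$ bounds a disk in $M$: otherwise, incompressibility would make both adjacent components of $R(\ga)$ disks, and $\partial M$ would be a sphere. So, $R_\pm(\ga)$ have no disk components, and their Thurston norm is
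$$w=-\chi(R_+(\ga))\geq0.$$
Write $z=z(\al)$. Lemma \ref{lem: pair} gives an opposite pair with
\begin{equation}\label{eq: budget}
\ep(S)+\ep(S')\leq Kw+2z.
\end{equation}

We first sketch the argument. We have no bound on $K$, so $S$ and $S'$ may be very complicated. Their double curve sum consists of $K$ layers and a remainder, and all but at most $z$ of the layers are parallel to the boundary. Cutting away product regions along such layers leaves a copy of $M$, and the parts of $S$ and $S'$ inside this copy are small.

\subsection{Positioning the pair}\label{subsec: position}
Inside $R(\ga)$, push $\partial S'$ slightly off $\partial S$. We push to the negative side of $S$ in $R_-(\ga)$ and to the positive side of $S$ in $R_+(\ga)$. The two boundaries then cobound thin strips in $R(\ga)$.

Next, consider a component $A$ of $A(\ga)$. If the surfaces meet $A$ in circles, there are $K$ circles in total, and we make them disjoint. Otherwise, each surface meets $A$ in $n\geq1$ arcs. By condition (4) of Definition \ref{defn: pair}, after an isotopy, there are coordinates
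$$(\theta,t)\in(\real/\intg)\times[-\delta,K+\delta]$$
on $A$, with $\delta>0$ small and $t$ increasing towards $R_+(\ga)$, so that
\begin{equation}\label{eq: model}
S\cap A=\{n\theta\in\intg\},\qquad S'\cap A=\{t-n\theta\in\intg\}.
\end{equation}
The positive normals are the directions in which $n\theta$ and $t-n\theta$ increase. Note all points of $\partial S\cap\partial S'\cap A$ have the same sign.

Make $S$ and $S'$ transverse. A {\it piece} is a component of $S$ or of $S'$ cut along $S\cap S'$. A piece has corners on $\partial A(\ga)$ and at the end points of double arcs.

\begin{lem}\label{lem: pieces}
We can modify $S$ and $S'$ in the interior of $M$, keeping an opposite pair that satisfies (\ref{eq: budget}), so that every piece has $\ep\geq0$.
\end{lem}

\begin{proof}
Suppose a piece $D$ is a disk bounded by a double circle, say $D\subset S$. Surger $S'$ along $D$. This removes a double circle and lowers $\ep(S')$ by $2$. Since $S'$ had no spherical components, at most one sphere is created. It is null-homologous, and discarding it raises $\ep(S')$ by $2$. Thus, (\ref{eq: budget}) is preserved, and, after finitely many steps, no such piece remains.

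Each corner of a piece is an end point of exactly one side lying in $A(\ga)$, so the number of corners is even. A piece with $\ep<0$ must therefore be a disk with no corners or with two.

{\bf Case 1.} There are no corners. Then, the boundary of the disk is a closed component of $\partial S$ or $\partial S'$ lying in $R(\ga)$ or in $A(\ga)$. The first is excluded by condition (3) of Definition \ref{defn: pair} and the incompressibility of $R(\ga)$. The second is excluded because no component of $\ga$ bounds a disk.

{\bf Case 2.} There are two corners. One side lies in a component $A$ of $A(\ga)$. If the other side lies in $R(\ga)$, then the first is an inessential arc of $S\cap A$ or $S'\cap A$, and there is no such arc. If the other side is a double arc, then both of its end points lie in $A$. The two end points of a double arc have opposite signs as points of $\partial S\cap\partial S'$, which contradicts (\ref{eq: model}).
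\end{proof}

\subsection{The layers}
Let $P$ be the oriented double curve sum of $S$ and $S'$. It is assembled from the same pieces, so
\begin{equation}\label{eq: P}
\ep(P)\leq Kw+2z,\quad\text{and every component of }P\text{ has }\ep\geq0.
\end{equation}

Since $[P]=0\in H_2(M,\partial M)$, there is a locally constant function $u:M\backslash P\to\intg$ that increases by one whenever $P$ is crossed in the positive direction. Away from the strips, $u$ is constant on each component of $R(\ga)$, and it increases by $K$ across each component of $A(\ga)$. As $\partial M$ is connected, we can normalize $u$ to be $0$ on $R_-(\ga)$ and $K$ on $R_+(\ga)$, away from the strips. By our choice of sides, $u=-1$ on the strips in $R_-(\ga)$ and $u=K+1$ on the strips in $R_+(\ga)$.

\begin{defn}
For $1\leq j\leq K$, the {\it layer} $L_j$ is the union of the non-closed components of $P$ across which $u$ changes from $j-1$ to $j$.
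\end{defn}

\begin{lem}\label{lem: layers}
The layers have the following properties.

(1) $\partial L_1,\dots,\partial L_K$ are parallel copies of $\ga$, which appear in this order from $R_-(\ga)$ to $R_+(\ga)$ in every component of $A(\ga)$.

(2) $\ep(L_j)-w$ is a non-negative even integer.

(3) If $\ep(L_j)=w$, then $L_j$ is parallel to $R_-(\ga)$ or to $R_+(\ga)$.
\end{lem}

\begin{proof}
The values of $u$ on $R(\ga)$ show that $\partial L_j$ lies in the interior of $A(\ga)$. On a component of $A(\ga)$ containing $K$ circles, (1) is clear. On a component described by (\ref{eq: model}), before the crossings are smoothed, we have
$$u=\lfloor n\theta\rfloor+\lfloor t-n\theta\rfloor+1.$$
So, $u\geq j$ exactly when $t\geq j-1+(n\theta-\lfloor n\theta\rfloor)$. The frontier of this region is a single essential sawtooth circle, and (1) follows.

Since $H_2(M)=0$, the boundary map $H_2(M,A(\ga))\to H_1(A(\ga))$ is injective. Hence, $[L_j]=[R_+(\ga)]$. The layer has no corners and no disk components, so $\ep(L_j)=-\chi(L_j)$ is its Thurston norm. This is at least $w$ by tautness. It has the parity of $w$ because $L_j$ and $R_+(\ga)$ have equally many boundary components. This proves (2).

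For (3), suppose $L_j$ is compressible. A compression raises $\chi$ by $2$. It creates no spheres, as $L_j$ has no closed components, and it creates no disks, as no component of $\ga$ bounds one. So, it lowers the norm below $w$, which is impossible. Thus, $L_j$ is horizontal, and (3) follows from horizontal primeness.
\end{proof}

Let $P_0$ be the union of the components of $P$ that belong to no layer. By (\ref{eq: P}),
\begin{equation}\label{eq: sum}
\ep(P_0)+\sum_{j=1}^K\big(\ep(L_j)-w\big)\leq2z,
\end{equation}
and every term on the left is non-negative.

\subsection{Dropping the product layers}
\begin{proof}[Proof of Theorem \ref{thm: breadth}]
Set $L_0=R_-(\ga)$ and $L_{K+1}=R_+(\ga)$. Let $a\in\{0,\dots,K\}$ be the largest index so that $L_a$ is parallel to $R_-(\ga)$. Let $b>a$ be the smallest index so that $\ep(L_b)=w$. By Lemma \ref{lem: layers} and the choice of $a$, the surface $L_b$ is parallel to $R_+(\ga)$. Each of the $m=b-a-1$ layers between $L_a$ and $L_b$ contributes at least $2$ to (\ref{eq: sum}). Hence,
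\begin{equation}\label{eq: m}
m\leq z.
\end{equation}

Let $C_-$ be the product region between $R_-(\ga)$ and $L_a$, and let $C_+$ be the one between $L_b$ and $R_+(\ga)$. We take $C_-=\emptyset$ if $a=0$ and $C_+=\emptyset$ if $b=K+1$. Every component of a layer meets $A(\ga)$. So, by part (1) of Lemma \ref{lem: layers}, the layer $L_j$ lies in $C_-$ if $j\leq a$ and misses $C_-$ otherwise, and the corresponding statement holds for $C_+$. In particular, $C_-$ misses the frontier of $C_+$. Every component of $C_-$ meets $R_-(\ga)$, which is disjoint from $C_+$, so $C_-\cap C_+=\emptyset$.

Let $M^\circ=M\backslash(C_-\cup C_+)$. Each component of $P$ either lies in $M^\circ$ or misses it. Call a piece {\it inner} if the corresponding component of $P$ lies in $M^\circ$. The components in $M^\circ$ belong to $P_0$ or to the $m$ intermediate layers. By (\ref{eq: sum}) and (\ref{eq: m}),
\begin{equation}\label{eq: inner}
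\sum_{D\text{ inner}}\ep(D)\leq mw+2z\leq(w+2)z.
\end{equation}

Let $M'\subset M^\circ$ be obtained by removing a very thin further collar of the frontier of $C_-\cup C_+$. With the annuli $A(\ga)\cap M'$, it is a sutured manifold, and shrinking the product regions gives an isotopy from $M$ onto $M'$. Thus, the restriction of $\al\in H^1(M)$ to $M'$ has sutured Thurston norm $x^s(\al)$.

It remains to describe $S\cap M'$ and $S'\cap M'$. In a cross-section of a small tube $\nu(c)$ around a double curve $c$, the surfaces $S$ and $S'$ are the two coordinate axes, and $P$ consists of two arcs rounding off opposite quadrants. Outside the tubes, $P$ agrees with $S\cup S'$. The curve $c$ is disjoint from $P$, so it either lies in $M^\circ$ or misses it. If it misses $M^\circ$, then none of the adjacent pieces is inner. If it lies in $M^\circ$, then each of the two nearby sheets of $P$ is either in $M^\circ$ or in $L_a\cup L_b$. In the latter case, the collar covers the two pieces forming that sheet, and the new boundary crosses each of $S$ and $S'$ in a curve parallel to $c$.

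Therefore, $S\cap M'$ is the union of the inner pieces of $S$, trimmed along the tubes, and one band $c\times[-1,1]$ for each double curve $c\subset M^\circ$. The same holds for $S'$. A band is an annulus or a disk with four corners, so it has $\ep=0$. By Lemma \ref{lem: pieces}, every component of $S\cap M'$ and $S'\cap M'$ has $\ep\geq0$, and
$$\ep(S\cap M')+\ep(S'\cap M')=\sum_{D\text{ inner}}\ep(D).$$
These two surfaces represent the restrictions of $\al$ and $-\al$. Applying (\ref{eq: norm and index}) in $M'$ and then (\ref{eq: inner}), we conclude that
$$2x^s(\al)\leq(w+2)z.\qedhere$$
\end{proof}

\section{A family of sutured handlebodies}\label{sec: examples}
Fix an even integer $n\geq2$. Let $Q$ be a sphere with $n$ holes centered on the equator. The equator cuts $Q$ into two disks $Q_+$ and $Q_-$. Let $M_n=Q\times[0,1]$, and start with the subsurfaces $(Q_\pm\times[0,1])\cap\partial M_n$. Apply a right-handed Dehn twist in each of the $n$ annuli $\partial Q\times[0,1]$, and let the images be $R_\pm(\ga_n)$.

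Each of $R_\pm(\ga_n)$ consists of two disks joined by $n$ bands, so $\chi(R_\pm(\ga_n))=2-n$. The sutured manifold $(M_n,\ga_n)$ is the complement of the standard Seifert surface of the special alternating pretzel link $P(2,\dots,2)$ with $n$ strands.

Write $\pi_1(M_n)=\langle x_1,\dots,x_n~|~x_1\cdots x_n\rangle$, where the $x_i$ are the boundary loops of $Q$, based in $Q_-$. We use the same letters for their homology classes. The suture has $n$ components. The $i$-th runs up the $i$-th annulus and down the next, so it represents $\pm(x_i-x_{i+1})$, with indices taken modulo $n$.

\begin{lem}\label{lem: simplex}
The sutured manifold $(M_n,\ga_n)$ is taut and horizontally prime. The group $SFH(M_n,\ga_n)$ has rank $n$, and, up to translation and an overall sign, its support consists of the affinely independent points
$$v_k=x_1+\dots+x_k\in H_1(M_n),\qquad 0\leq k\leq n-1.$$
\end{lem}

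\begin{proof}
The surface $R_-(\ga_n)$ retracts to a graph with two vertices and $n$ edges $e_1,\dots,e_n$. Let $y$ be a vertical arc in $Q_-\times[0,1]$ joining the vertices. With suitable orientations, $e_iy^{-1}=x_i$ for all $i$. So, up to homotopy, $M_n$ is obtained from $R_-(\ga_n)$ by attaching the $1$-cell $y$ and a $2$-cell along $\prod_ie_iy^{-1}$. The Fox derivative with respect to $y$ shows that the torsion of $(M_n,R_-(\ga_n))$ is
$$1+x_1+x_1x_2+\dots+x_1\cdots x_{n-1},$$
up to a unit. By \cite{FJR}, this is the Euler characteristic of $SFH(M_n,\ga_n)$. For the Seifert surface of a special alternating diagram, $SFH$ is $\intg$ or $0$ in each spin${}^c$ structure \cite{FJR,JKR}. This gives the rank and the support. Since $M_n$ is irreducible and $SFH\neq0$, the manifold is taut \cite{Juhasz06}.

Suppose a horizontal surface cuts $M_n$ into two taut sutured manifolds, neither of which is a product. Both have rank at least two, and the ranks multiply to $n$ \cite{Juhasz08}. By \cite[Proposition 5.4]{Juhasz10}, the support of $SFH(M_n,\ga_n)$, counted with multiplicity, is the sum of the images of their supports. All multiplicities are one, so the support contains four distinct points $p+q$, $p+q'$, $p'+q$, and $p'+q'$. This contradicts affine independence.
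\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Take $n=w+2$, and define $\al\in H^1(M_n)\cong H_2(M_n,\partial M_n)$ by $\al(x_i)=(-1)^{i+1}$. This is well defined because $n$ is even. The values $\al(v_k)$ alternate between $0$ and $1$, so $z(\al)=1$. Theorem \ref{thm: breadth} then gives $x^s(\al)\leq n/2$.

Conversely, suppose $F$ represents $\al$ and has no null-homologous components. Since $\al$ takes the value $\pm2$ on each component of $\ga_n$, we have $|F\cap\ga_n|\geq2n$. Let $C$ be a component of $F$, and write $|C\cap\ga_n|=2k$. If $k\geq2$, then
$$x^s(C)\geq k-1\geq k/2.$$
If $k\leq1$, we use the inequality $z\leq x^s$ of \cite{FJR}. The polytope has full dimension and $[C]\neq0$, so
$$x^s(C)\geq z([C])\geq1\geq k/2.$$
Summing over the components gives $x^s(F)\geq\frac14|F\cap\ga_n|\geq n/2$. Thus, $x^s(\al)=n/2=1+w/2$.
\end{proof}

\section{Counting vertices}\label{sec: vertices}
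The proof of Theorem \ref{thm: vertices} has two steps. First, we show that, up to a universal factor, the Thurston norm is a quotient of a subspace of an $\ell^1$-space whose dimension is linear in the volume. Second, we show that any polyhedral norm of this kind has many faces.

For subspaces $B\subset Z\subset\real^E$, we write $\|\cdot\|_{Z/B}$ for the norm on $Z/B$ induced by the $\ell^1$-norm $\|\cdot\|_1$.

\subsection{A discrete model for the Thurston norm}
\begin{prop}\label{prop: model}
There is a constant $C_0$ with the following property. Suppose $Y$ is a closed connected oriented hyperbolic $3$-manifold. Then, there are an integer $E\leq C_0\vol(Y)$, subspaces $B\subset Z\subset\real^E$, and an isomorphism $H^1(Y;\real)\cong Z/B$ under which
$$C_0^{-1}\|\al\|_{Z/B}\leq x(\al)\leq C_0\|\al\|_{Z/B}.$$
\end{prop}

\begin{proof}
We discretize the thick part with a net, following J\o rgensen and Thurston, and we check that the thin part can be filled in at bounded cost. Throughout, $C$ denotes a universal constant, which may change from line to line.

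Write $Y=\mathbb H^3/G$. Fix a universal $\mu>0$ so that $2\mu$ is a Margulis constant, and let $r=\mu/4$. The points of $\mathbb H^3$ that are moved less than $\mu$ by a non-trivial element of $G$ form a union of open round cylinders about geodesics. The $\mu/2$-neighborhoods of distinct cylinders lie in distinct components of the lifted $2\mu$-thin part, so distinct cylinders are at least $\mu$ apart. Let $X\subset\mathbb H^3$ be the complement of the cylinders, and let $Y_0=X/G$. Then, $Y\backslash Y_0$ is a union of solid tori.

Pick a maximal $r$-separated subset of $Y_0$, and let $\mathcal N\subset X$ be its preimage. The set $\mathcal N$ is $r$-separated, and the balls $B(p,r)$ with $p\in\mathcal N$ cover $X$. The balls $B(p,r/2)$ are disjoint and are freely permuted by $G$. Hence, $\mathcal N$ has at most $C\vol(Y)$ orbits, and any ball of radius $4r$ contains at most $C$ points of $\mathcal N$.

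An {\it edge} is a $G$-orbit of ordered pairs $(p,q)$ in $\mathcal N$ with $0<d(p,q)\leq3r$. The number $E$ of edges is at most $C\vol(Y)$.

Suppose $\omega$ is a smooth closed $1$-form on $Y$ representing $\al$. Let $f$ be a primitive of its lift to $\mathbb H^3$, and let $a(p)$ be the average of $f$ over $B(p,r)$. Note $a(gp)=a(p)+\al(g)$ for $g\in G$. So, the formula
$$\Phi(\omega)(p,q)=a(q)-a(p)$$
defines a vector $\Phi(\omega)\in\real^E$ that depends linearly on $\omega$. We prove two estimates for it.

{\bf Step 1.} The Poincar\'e inequality on a hyperbolic ball of radius $4r$ gives
$$|a(q)-a(p)|\leq C\int_{B(p,4r)}|df|$$
for every edge. These balls have bounded overlap, and each $p$ begins a bounded number of edges. Summing, we obtain
\begin{equation}\label{eq: step 1}
\|\Phi(\omega)\|_1\leq C\int_Y|\omega|.
\end{equation}

{\bf Step 2.} We claim that
\begin{equation}\label{eq: step 2}
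\|\al\|_{L^1}\leq C\|\Phi(\omega)\|_1.
\end{equation}
Fix a smooth function $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,r]$ and $0$ on $[2r,\infty)$. Near $X$, define
$$\psi_q=\frac{\phi(d(\cdot,q))}{\sum_{p\in\mathcal N}\phi(d(\cdot,p))},\qquad F=\sum_{q\in\mathcal N}a(q)\psi_q.$$
On $X$, the denominator is at least $1$, so $|d\psi_q|\leq C$. Since $\sum_qd\psi_q=0$, on $X\cap B(p,r)$ we have
\begin{equation}\label{eq: pointwise}
|dF|=\Big|\sum_q\big(a(q)-a(p)\big)d\psi_q\Big|\leq C\sum_{d(p,q)\leq3r}|a(q)-a(p)|.
\end{equation}
The ball $B(p,r)$ meets the closure of at most one cylinder. Cylinders are convex, so the area of $\partial X\cap B(p,r)$ is at most the area of $\partial B(p,r)$. Integrating (\ref{eq: pointwise}), we get
\begin{equation}\label{eq: thick}
\int_{Y_0}|dF|+\int_{\partial Y_0}|dF|\leq C\|\Phi(\omega)\|_1.
\end{equation}

Now consider a cylinder of radius $\rho_0$, with the metric $d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,ds^2$. Away from the axis, extend $F|_X$ by $F(\rho,\theta,s)=F(\rho_0,\theta,s)$. The volume element is $\sinh\rho\cosh\rho\,d\rho\,d\theta\,ds$, and
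\begin{align*}
\int_0^{\rho_0}|dF|\sinh\rho\cosh\rho\,d\rho
&\leq\int_0^{\rho_0}\big(|F_\theta|\cosh\rho+|F_s|\sinh\rho\big)\,d\rho\\
&\leq\Big(\frac{|F_\theta|}{\sinh\rho_0}+\frac{|F_s|}{\cosh\rho_0}\Big)\sinh\rho_0\cosh\rho_0.
\end{align*}
So, the integral of $|dF|$ over each solid torus is at most twice its integral over the boundary torus, whatever the value of $\rho_0$. With (\ref{eq: thick}), this gives $\int_Y|dF|\leq C\|\Phi(\omega)\|_1$.

The function $F-f$ is $G$-invariant. It descends to a bounded function $h$ on $Y$, which is locally Lipschitz away from the cores of the solid tori and has integrable gradient. The cores have codimension two, so cutting off near them shows that $h\in W^{1,1}(Y)$. Approximate $h$ in $W^{1,1}$ by smooth functions $h_i$. The forms $\omega+dh_i$ represent $\al$ and converge to $dF$ in $L^1$. This proves (\ref{eq: step 2}).

Finally, let $Z$ and $B$ be the images under $\Phi$ of the closed forms and of the exact forms. Then, $\Phi$ induces a surjection $H^1(Y;\real)\to Z/B$. Taking infima over $\omega$ in (\ref{eq: step 1}) and (\ref{eq: step 2}), we see that $\|\al\|_{Z/B}$ and $\|\al\|_{L^1}$ agree up to a universal factor. By Theorem \ref{thm: BD}, so do $\|\al\|_{Z/B}$ and $x(\al)$. Since $x$ is a norm, the surjection is an isomorphism.
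\end{proof}

\subsection{Subquotients of $\ell^1$}
The next lemma is an instance of the method of \cite{FLM}: a maximum of few linear functionals has a small average.

\begin{lem}\label{lem: convex}
Suppose $B\subset Z\subset\real^E$ and $\dim Z/B=b\geq1$. Suppose further that $x$ is a norm on $Z/B$ that is the maximum of $N$ linear functionals, and that
$$C_0^{-1}\|\cdot\|_{Z/B}\leq x\leq C_0\|\cdot\|_{Z/B}.$$
Then,
$$\log N\geq\frac{2}{\pi^2e\,C_0^4}\cdot\frac{b^2}{E}.$$
\end{lem}

\begin{proof}
Identify $Z/B$ with $H=Z\cap B^\perp$, and give $H$ the Euclidean norm $|\cdot|$ of $\real^E$. Let $g$ be a standard Gaussian vector in $H$. We estimate the expectation $\mathbb E\,x(g)$ from both sides.

For $h\in H$, we have
$$x(h)\leq C_0\|h\|_1\leq C_0\sqrt E\,|h|.$$
So, each of the $N$ functionals, evaluated on $g$, is a centered Gaussian variable with standard deviation at most $C_0\sqrt E$. The usual bound for the maximum of $N$ such variables gives
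\begin{equation}\label{eq: upper}
\mathbb E\,x(g)\leq C_0\sqrt{2E\log N}.
\end{equation}

For the lower bound, let $Q=H\cap[-1,1]^E$. If $q\in Q$, $h\in H$, and $\beta\in B$, then
$$\langle q,h\rangle=\langle q,h+\beta\rangle\leq\|h+\beta\|_1.$$
Hence, $\|h\|_{Z/B}\geq\max_{q\in Q}\langle q,h\rangle$. The direction of $g$ is uniformly distributed and is independent of $|g|$. Theorems \ref{thm: Vaaler} and \ref{thm: Urysohn} therefore give
$$\mathbb E\,\|g\|_{Z/B}\geq\frac{2\,\mathbb E|g|}{v_b^{1/b}}.$$
We have $v_b^{1/b}\leq\sqrt{2\pi e/b}$. Also, if $g_1,\dots,g_b$ are the coordinates of $g$ in an orthonormal basis, then $|g|\geq b^{-1/2}\sum_i|g_i|$, so $\mathbb E|g|\geq\sqrt{2b/\pi}$. Thus,
\begin{equation}\label{eq: lower}
\mathbb E\,x(g)\geq\frac{2b}{\pi\sqrt e\,C_0}.
\end{equation}
The lemma follows by comparing (\ref{eq: upper}) and (\ref{eq: lower}).
\end{proof}

\subsection{Application to Floer homology}
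\begin{proof}[Proof of Theorem \ref{thm: vertices}]
The Thurston norm is the maximum of the $N(Y)$ linear functionals given by the vertices of the dual ball. Proposition \ref{prop: model} and Lemma \ref{lem: convex} then prove the theorem with $c=2/(\pi^2e\,C_0^5)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: rank}]
Since $x$ is a norm, every vertex of the dual ball is non-zero in $H^2(Y;\real)$. Each vertex is the real first Chern class of a spin${}^c$ structure with non-zero monopole Floer homology, by Kronheimer and Mrowka \cite[Section 41]{KM07}. The same holds for $\widehat{HF}(Y;\mathbb Q)$, by Ozsv\'ath and Szab\'o \cite{OS}, in the untwisted form given by Ni \cite{Ni}. Finally, each vertex is the real Euler class of a co-oriented taut foliation, by Gabai \cite{Gabai} and Thurston \cite{Thurston}. So, all three numbers are at least $N(Y)$.
\end{proof}

Unlike the constant in Theorem \ref{thm: breadth}, the exponent in Theorem \ref{thm: vertices} is not shown here to be optimal.

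\begin{quest}
Are there closed hyperbolic $3$-manifolds with $b_1\to\infty$ for which both the volume and the number of vertices of the dual Thurston ball are bounded by a polynomial in $b_1$?
\end{quest}

\end{document}
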